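\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Scalar curvature of singular K\"ahler metrics]{On scalar curvature
lower bounds for singular K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which positive currents with zero Lelong numbers in a
K\"ahler class are weak limits of K\"ahler metrics with scalar curvature
at least $\kappa$. The answer is a viscosity inequality for the volume
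form, and the approximating metrics come from the K\"ahler-Ricci flow.
We also smooth K\"ahler metrics with a distributional scalar curvature
bound without assuming any Sobolev regularity, and we show that the
largest possible bound forces the current to be smooth.
\end{abstract}

\maketitle

\section{Introduction}
A theorem of Gromov~\cite{Gro14} says that a lower bound for the scalar
curvature survives uniform convergence of Riemannian metrics, even though
the curvature involves two derivatives. Bamler~\cite{Bam16} later gave a
proof using the Ricci flow. This leads to a problem raised by
Gromov~\cite{Gro14,Gro19}: give an intrinsic meaning to such a bound for
singular metrics, in a way that passes to weak limits, and decide whether
the singular metrics satisfying it are limits of smooth ones.

The known smoothing results require a fair amount of regularity. The
usual technique is to start the Ricci flow at the singular metric, as in
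Simon~\cite{Sim02}, and to show that the weak bound becomes a classical
one for positive time. This was done for metrics with corners by
McFeron-Sz\'ekelyhidi~\cite{MS12}. Burkhardt-Guim~\cite{BG19}
characterized the continuous metrics which are uniform limits of metrics
with scalar curvature at least $\kappa$, by a pointwise condition which
is itself formulated using the flow. For the distributional scalar
curvature of Lee-LeFloch~\cite{LL15} the best result is the following
extension of the work of Jiang-Sheng-Zhang~\cite{JSZ23}.

\begin{thm}[Lee-Litzinger-Simon~\cite{LLS26}]\label{thm:LLS}
	Let $g$ be a $W^{1,m}$ metric on a closed manifold of real
	dimension $m\geq 3$, uniformly equivalent to a smooth metric. If
	its scalar curvature is at least $\kappa$ as a distribution, then
	$g$ is a $W^{1,m}$ limit of smooth metrics with scalar curvature at
	least $\kappa$.
\end{thm}

\noindent
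As explained in \cite{LLS26}, examples of
Cecchini-Frenck-Zeidler~\cite{CFZ24} show that in general the exponent
cannot be lowered. Weaker kinds of convergence to a smooth limit are
studied by Mazurowski-Yao~\cite{MY26}, and for K\"ahler metrics on tori
by Chu-Lee~\cite{CL21}.

In this paper we solve the problem for K\"ahler metrics on a fixed
compact complex manifold, in the weak topology of currents, for limits
without logarithmic poles. Let $X$ be a compact connected K\"ahler
manifold of complex dimension $n$. We write
$S(\omega)=\tr_\omega\Ric(\omega)$, which is half the Riemannian scalar
curvature. Throughout, $\kappa$ is a real constant, and $T$ is a closed
positive $(1,1)$-current in a K\"ahler class, with zero Lelong numbers.
The coefficients of $T$ are only measures, and its potentials may be
unbounded. We denote its absolutely continuous part by $T_{ac}$. Choose a
K\"ahler form $\theta$ in the class of $T$, and write
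\[ T=\theta+\ddb\phi,\qquad \rho=\Ric(\theta),\qquad
\theta_t=\theta-t\rho, \]
where $\phi\leq0$ is $\theta$-plurisubharmonic ($\theta$-psh).

\begin{defn}\label{defn:visc}
	We say that $S(T)\geq\kappa$ in the viscosity sense if there is a
	lower semicontinuous $F:X\to(-\infty,\infty]$ with
	$T_{ac}^n=e^F\theta^n$ almost everywhere, such that for all small
	$t>0$ the function $u_t=\phi+tF$, taken to be $+\infty$ where
	$F=+\infty$, has the following properties.
	\begin{itemize}
		\item[(V1)] It is lower semicontinuous, and nowhere equal to
			$-\infty$.
		\item[(V2)] If $v$ is smooth near $x$, $u_t-v$ has a finite local
			minimum at $x$, and $\theta_t+\ddb v>0$ at $x$, then
			\[ (\theta_t+\ddb v)^n\leq e^{F-\kappa t}\theta^n
			\quad\text{at }x. \]
	\end{itemize}
\end{defn}

The definition does not depend on $\theta$, and it makes sense on any
open subset of $X$. If $T=\omega$ is smooth, then
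$\theta_t+\ddb u_t=\omega-t\Ric(\omega)$, and to first order in $t$
condition (V2) says that $S(\omega)\geq\kappa$. In this way a fourth
order inequality is replaced by a family of second order ones, to which
the maximum principle applies. Viscosity methods for the Monge-Amp\`ere
equation itself were developed by Eyssidieux-Guedj-Zeriahi~\cite{EGZ11}.

By Guedj-Zeriahi~\cite{GZ17} there is a smooth K\"ahler-Ricci flow
$\omega_t$, defined for $t>0$, which converges weakly to $T$ as $t\to0$.
Our main result is

\begin{thm}\label{thm:main}
	The following are equivalent.
	\begin{itemize}
		\item[(a)] $S(T)\geq\kappa$ in the viscosity sense.
		\item[(b)] $T$ is a weak limit of K\"ahler forms $\omega^k$ on $X$
			with $S(\omega^k)\geq\kappa_k$, where $\kappa_k\to\kappa$.
		\item[(c)] The K\"ahler-Ricci flow starting at $T$ satisfies
			$S(\omega_t)\geq\kappa$ for $t>0$.
	\end{itemize}
\end{thm}

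\noindent
In (b) no bounds are assumed on the metrics, their potentials or their
volume forms, and their K\"ahler classes are allowed to vary. For a
fixed class the implication from (b) to (c) can also be deduced from the
stability of the flow, due to Di Nezza-Lu~\cite{DL17}. The new point is
the intrinsic description (a). From now on we write $S(T)\geq\kappa$ if
the three conditions hold.

\begin{cor}\label{cor:local}
	Among currents with zero Lelong numbers in K\"ahler classes, the
	condition $S(T)\geq\kappa$ is closed under weak convergence. If $T$
	dominates a K\"ahler form, and satisfies Definition~\ref{defn:visc}
	in a neighborhood of each point, then $S(T)\geq\kappa$.
\end{cor}

Once poles are allowed, (b) is no longer a local property. On
$\mathbf{CP}^1$ the currents $4\pi\delta_0$ and $4\pi\delta_\infty$ are
limits of round metrics with $S=1$. Their sum agrees with one of them
near each point, but by the Gauss-Bonnet theorem it does not satisfy (b)
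with $\kappa=1$.

When the coefficients of $T$ are sufficiently integrable, the scalar
curvature is defined as a distribution. This definition was used by
He-Zeng~\cite{HZ19}, who showed that uniformly elliptic $L^\infty$
K\"ahler metrics of constant scalar curvature are smooth. We show that it
gives the same notion of a lower bound.

\begin{thm}\label{thm:dist}
	Suppose that the coefficients of $T$ are in $L^p$ for some $p>n$, and
	let $F=\log(T^n/\theta^n)$. Then $S(T)\geq\kappa$ if and only if $F$
	is essentially bounded below, and
	\begin{equation}\label{eq:dist}
		n\int_X (f\rho-F\,\ddb f)\wedge T^{n-1}\geq\kappa\int_X f\,T^n
	\end{equation}
	for all smooth $f\geq0$.
\end{thm}

\noindent
In particular every K\"ahler metric with measurable coefficients which is
uniformly equivalent to a smooth one, and satisfies \eqref{eq:dist}, can
be smoothed keeping the same lower bound. In contrast with
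Theorem~\ref{thm:LLS}, no derivative of the metric is needed.

The smooth metrics in the class of $T$ all have the same average scalar
curvature $\bar S$. Our last result is the corresponding inequality for
currents, together with its equality case.

\begin{thm}\label{thm:rigid}
	If $S(T)\geq\kappa$, then $\kappa\leq\bar S$. If $\kappa=\bar S$,
	then $T$ is a smooth K\"ahler form of constant scalar curvature.
\end{thm}

The proof of Theorem~\ref{thm:LLS} relies on curvature and heat kernel
estimates near $t=0$, which are not available for our initial data. We
use instead that along the K\"ahler-Ricci flow the scalar curvature is
minus the second time derivative of the potential. A lower bound for it
is therefore a concavity property in time. The viscosity condition shows
that the potential lies below the appropriate parabola issuing from
$t=0$, and we will see that this alone forces the concavity.

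Section~\ref{sec:prelim} collects the results that we need from
pluripotential theory. The concavity argument is in
Section~\ref{sec:flow}, and in Section~\ref{sec:limit} we show that weak
limits satisfy the viscosity inequality. The theorems above are proved in
Section~\ref{sec:main}, except for a maximum principle used in
Theorem~\ref{thm:dist}, which is left to the Appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Positive currents}
We write $\Delta_\omega=\tr_\omega\ddb$ and $V=\int_X\theta^n$, and we
fix $b\in(0,1]$ such that $\theta_t\geq\theta/2$ for $t\in[0,b]$. We are
free to decrease $b$. For positive $(1,1)$-forms $\omega,\eta$ we have
\begin{equation}\label{eq:AMGM}
	\tr_\omega\eta\geq n\left(\frac{\eta^n}{\omega^n}\right)^{1/n}\geq
	n+\log\frac{\eta^n}{\omega^n}.
\end{equation}
We will use the following facts. A general reference is \cite{GZbook}.
\begin{itemize}
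	\item[(P1)] The $C\theta$-psh functions with a given supremum, or a
		given mean, form a compact subset of $L^1$. If $C\theta$-psh
		functions $\psi_k$ converge to the $C\theta$-psh function $\psi$
		in $L^1$, and $x_k\to x$, then $\limsup\psi_k(x_k)\leq\psi(x)$
		(Hartogs' lemma).
	\item[(P2)] Every $\theta$-psh function is a decreasing limit of
		smooth functions $v$ with $\theta+\ddb v>0$ (Demailly, see
		\cite{BK07}).
	\item[(P3)] Since $\phi$ has zero Lelong numbers, $e^{-a\phi}\in L^1$
		for all $a>0$ by Skoda's theorem. If $C\theta$-psh functions
		$\psi_k$ converge to $\phi$ in $L^1$, then $e^{-a\psi_k}\to
		e^{-a\phi}$ in $L^1$ (Demailly-Koll\'ar~\cite{DK01}).
	\item[(P4)] There is a $\gamma\in(0,1]$ such that $e^{-2\gamma\psi}\in
		L^1$ for every $\theta$-psh function $\psi$ (Tian~\cite{Tian87}).
	\item[(P5)] If $f>0$ is smooth and $\int_X f\theta^n=V$, then there is
		a smooth $w$ with $\sup w=0$, such that $\theta+\ddb w$ is K\"ahler
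		with volume form $f\theta^n$ (Yau~\cite{Yau78}). Moreover
		$\sup|w|$ is bounded in terms of $(X,\theta)$ and an upper bound
		for $\Vert f\Vert_{L^2}$ (Ko\l odziej~\cite{Kol98}).
	\item[(P6)] We have $\int_X T_{ac}^n\leq V$ (Boucksom~\cite{Bou02}).
\end{itemize}
Applying (P5) to a multiple of $1+f$, we find for any smooth $f\geq0$ a
K\"ahler form $\theta+\ddb w$ such that
\begin{equation}\label{eq:w}
	-C_0\leq w\leq 0,\qquad (\theta+\ddb w)^n\geq C_0^{-1}f\theta^n,
\end{equation}
where $C_0$ depends on $f$ only through an upper bound for $\Vert
f\Vert_{L^2}$.

For continuous functions $g^k$ which are uniformly bounded below, the
lower relaxed limit of Barles-Perthame is
\[ g_*(x)=\lim_{r\to0}\,\liminf_{k\to\infty}\,\inf_{B_r(x)}g^k. \]
It is lower semicontinuous. We have $\liminf g^k(x_k)\geq g_*(x)$
whenever $x_k\to x$, and along a subsequence there are $x_k\to x$ with
$g^k(x_k)\to g_*(x)$. If $v$ is smooth and $g_*-v$ has a strict finite
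local minimum at $x$, then these $x_k$ can be taken to be local minima of
$g^k-v$ (see \cite[Section 6]{CIL92}).

\begin{lem}\label{lem:usc}
	Suppose that K\"ahler forms $\omega^k$ with volume forms
	$e^{F^k}\theta^n$ converge weakly to $T$, and the $F^k$ are uniformly
	bounded below. Then $T_{ac}^n\geq e^{F_*}\theta^n$ almost everywhere.
\end{lem}
\begin{proof}
	If $f<F_*$ is continuous, then by compactness $F^k>f$ for large $k$.
	For a constant K\"ahler form $\beta$ in a chart, \eqref{eq:AMGM} gives
	$\tr_\beta\omega^k\geq n(e^f\theta^n/\beta^n)^{1/n}$. This inequality
	passes to the limit $T$, and then to $T_{ac}$. It holds almost
	everywhere simultaneously for a countable dense set of $\beta$. Since
	$\inf_\beta(\frac1n\tr_\beta T_{ac})^n\beta^n=T_{ac}^n$, we get
	$T_{ac}^n\geq e^f\theta^n$. Now let $f$ increase to $F_*$.
\end{proof}

\subsection{The K\"ahler-Ricci flow}
We use the following existence result.

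\begin{thm}[Guedj-Zeriahi~\cite{GZ17}]
	There is a smooth family of functions $\phi_t$, defined for those
	$t>0$ for which $[\theta_t]$ is a K\"ahler class, such that
	$\omega_t=\theta_t+\ddb\phi_t$ is K\"ahler,
	\[ \frac{\partial\phi_t}{\partial t}=F_t:=
	\log\frac{\omega_t^n}{\theta^n}, \]
	and $\phi_t\to\phi$ in $L^1$ as $t\to0$.
\end{thm}

Our arguments apply to any such family. We write $\phi_0=\phi$,
$\omega_0=T$ and $\Delta_t=\Delta_{\omega_t}$. For $t>0$ we have
\[ \frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)=-\rho+\ddb F_t,
\qquad \frac{\partial F_t}{\partial t}=-S(\omega_t). \]

\begin{lem}\label{lem:volume}
	If $S(\omega_t)\geq\kappa$ for $t>0$, then as $t$ decreases to zero,
	$F_t+\kappa t$ increases to a function $F_0$, and
	$T_{ac}^n=e^{F_0}\theta^n$ almost everywhere. In particular $F_0$ is
	bounded below, and $\omega_t^n\to T_{ac}^n$ in $L^1$.
\end{lem}
\begin{proof}
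	The monotonicity follows from the equation for $F_t$. The limit $F_0$
	is also the lower relaxed limit, so Lemma~\ref{lem:usc} gives
	$T_{ac}^n\geq e^{F_0}\theta^n$. By monotone convergence $\int_X
	e^{F_0}\theta^n=\lim\int_X\theta_t^n=V$, and so (P6) forces equality.
\end{proof}

\section{The lower bound is preserved along the flow}\label{sec:flow}
In this section we show that the viscosity inequality becomes a classical
bound for positive time. The first step is to use the flow as a test
function. To deal with the initial time we shift the flow slightly.

\begin{lem}\label{lem:parabola}
	Suppose that $F:X\to(-\infty,\infty]$ is lower semicontinuous, and
	satisfies (V1) and (V2) for $t\in(0,b]$. Then
	\begin{equation}\label{eq:parabola}
		\phi_t\leq\phi+tF-\frac{\kappa t^2}{2}\quad\text{for }t\in(0,b].
	\end{equation}
\end{lem}
\begin{proof}
	Let $\delta\in(0,1/2)$ and $\epsilon\in(0,1)$. For $t\in(\delta b,b]$
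	define $r\in(0,b]$ by $t=(1-\delta)r+\delta b$, and let
	$y_t=(1-\delta)\phi_r$. Then
	\begin{equation}\label{eq:y}
		\frac{\partial y_t}{\partial t}=F_r,\qquad
		\theta_t+\ddb y_t=(1-\delta)\omega_r+\delta\theta_b\geq
		(1-\delta)\omega_r.
	\end{equation}
	Consider the function
	\[ G=y_t-u_t+\frac{\kappa t^2}{2}-\big(\epsilon-n\log(1-\delta)\big)t
	\]
	on $X\times(\delta b,b]$. It is upper semicontinuous, because
	$u_t=u_{\delta b}+(t-\delta b)F$.

	Both $F$ and $u_b$ are bounded below, being lower semicontinuous.
	Where $F$ is finite we have $u_{\delta b}=(1-\delta)\phi+\delta u_b$,
	so $(1-\delta)\phi\leq u_{\delta b}+C\delta$ everywhere. Hartogs'
	lemma and the lower semicontinuity of $u_{\delta b}$ now give
	\[ \limsup_{t\to\delta b}\,\sup_X G(\cdot,t)\leq C_1\delta, \]
	with $C_1$ independent of $\delta$ and $\epsilon$.

	If $\sup G>C_1\delta$, then the supremum is attained at some $(x,t)$
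	with $t>\delta b$ and $F(x)<\infty$. At this point $\partial_tG\geq0$,
	that is,
	\[ F_r(x)+n\log(1-\delta)\geq F(x)-\kappa t+\epsilon. \]
	On the other hand $u_t-y_t$ has a minimum at $x$, so by (V2) and
	\eqref{eq:y} the left hand side is at most $F(x)-\kappa t$. This is a
	contradiction, so $G\leq C_1\delta$. We obtain \eqref{eq:parabola} by
	letting $\delta,\epsilon\to0$.
\end{proof}

The next lemma uses no regularity of $F$, and it will also be applied in
the proof of Theorem~\ref{thm:dist}.

\begin{lem}\label{lem:concave}
	Let $F$ be a measurable function. Suppose that $T_{ac}^n\geq
	e^F\theta^n$ almost everywhere, and that for each $t\in(0,b]$ the
	inequality \eqref{eq:parabola} holds almost everywhere. Then
	$S(\omega_t)\geq\kappa$ for all $t>0$, and $T_{ac}^n=e^F\theta^n$
	almost everywhere.
\end{lem}
\begin{proof}
	For $0\leq s<t$ let
	\[ H_{s,t}=\phi_s-\phi_t+(t-s)F_t. \]
	We have $\ddb H_{s,t}=\omega_s-\omega_t-(t-s)\Ric(\omega_t)$, and so
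	\begin{equation}\label{eq:H}
		\begin{aligned}
			\Delta_tH_{s,t}&=\tr_{\omega_t}\omega_s-n-(t-s)S(\omega_t),\\
			\partial_tH_{s,t}&=-(t-s)S(\omega_t).
		\end{aligned}
	\end{equation}
	For $s=0$ the first identity holds in the sense of distributions, and
	the second holds wherever $\phi$ is finite. For $s>0$ we get
	$(\partial_t-\Delta_t)H_{s,t}\leq n$, so $H_{s,t}\leq n(t-s)$ as in
	\cite{GZ17}. Letting $s\to0$ gives $H_{0,t}\leq nt$ almost everywhere,
	and hence everywhere since $\phi$ is $\theta$-psh. We will improve
	this to
	\begin{equation}\label{eq:H0}
		H_{0,t}\leq-\frac{\kappa t^2}{2}\quad\text{for }t\in(0,b].
	\end{equation}

	Let $Y=t^{-1}H_{0,t}+\kappa t/2$, which is upper semicontinuous and
	bounded above on $X\times(0,b]$. For $\epsilon,\sigma>0$ the function
	$Y+\epsilon\log t-\sigma t$ therefore attains its maximum at some
	$(x,t)$ with $t>0$. Put $m=Y(x,t)$, so that $Y(\cdot,t)\leq m$ on $X$.
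	At this time \eqref{eq:parabola} says that
	\[ F\geq F_t+\kappa t-Y\geq F_t+\kappa t-m \]
	almost everywhere. Hence $T_{ac}^n\geq e^{\kappa t-m}\omega_t^n$.
	Writing $a=(\kappa t-m)/n$, it follows from \eqref{eq:AMGM} that
	$\tr_{\omega_t}T\geq ne^a$ as distributions, and so by \eqref{eq:H}
	\[ \Delta_t(tY)\geq ne^a-n-tS(\omega_t). \]
	The right hand side is continuous. It cannot be positive at $x$, since
	a strictly subharmonic function has no local maximum. Thus
	\[ ne^a-n\leq tS(\omega_t)(x). \]
	The time derivative at the maximum gives
	\[ \sigma t-\epsilon\leq t\,\partial_tY(x,t)=-tS(\omega_t)(x)+na. \]
	Adding the two inequalities we obtain
	\[ n(e^a-1-a)+\sigma t\leq\epsilon. \]
	If we fix $\sigma$ and let $\epsilon\to0$, then $a\to0$ and $t\to0$,
	and so $m\to0$. Since $b\leq1$, the maximum of $Y+\epsilon\log
	t-\sigma t$ is at most $m$. It follows that $Y\leq\sigma t$ on
	$X\times(0,b]$. Letting $\sigma\to0$ proves \eqref{eq:H0}.

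	We now carry this inequality to later times. Fix a small $h>0$. Since
	$\partial_sH_{s,t}=F_s-F_t$, we find from \eqref{eq:H} and
	\eqref{eq:AMGM} that for $s>0$
	\[ \left(\frac{d}{ds}-\Delta_{s+h}\right)H_{s,s+h}=
	\log\frac{\omega_s^n}{\omega_{s+h}^n}+n-\tr_{\omega_{s+h}}\omega_s
	\leq0. \]
	So $\sup_XH_{s,s+h}$ is non-increasing in $s>0$. By Hartogs' lemma its
	limit as $s\to0$ is at most $\sup_XH_{0,h}$, and therefore
	$H_{s,s+h}\leq-\kappa h^2/2$. For fixed $s>0$ Taylor's formula gives
	\[ H_{s,s+h}=-\frac{h^2}{2}S(\omega_s)+O(h^3), \]
	so $S(\omega_s)\geq\kappa$.

	Finally \eqref{eq:parabola} and \eqref{eq:H0} give $F\geq F_t+\kappa
	t$ almost everywhere. By Lemma~\ref{lem:volume} this implies
	$e^F\theta^n\geq T_{ac}^n$.
\end{proof}

\section{The scalar curvature of a limit current}\label{sec:limit}
In this section $\omega^k$ is a sequence of K\"ahler forms converging
weakly to $T$, with $S(\omega^k)\geq\kappa_k\to\kappa$. We will prove the
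following.

\begin{thm}\label{thm:limit}
	There is a lower semicontinuous $F:X\to(-\infty,\infty]$ with
	$T_{ac}^n\geq e^F\theta^n$ almost everywhere, which satisfies (V1) and
	(V2) for all $t>0$.
\end{thm}

The classes $[\omega^k]$ converge, so we can choose closed forms
$\theta^k\in[\omega^k]$ converging smoothly to $\theta$. Here and below
the superscript $k$ is an index. Write $\omega^k=\theta^k+\ddb\phi^k$,
where $\phi^k$ has the same mean as $\phi$. By (P1), $\phi^k\to\phi$ in
$L^1$, and the $\phi^k$ are uniformly bounded above. Let
\[ F^k=\log\frac{(\omega^k)^n}{\theta^n},\qquad u^k_t=\phi^k+tF^k,\qquad
\theta^k_t=\theta^k-t\rho. \]
Suppose that $u^k_t-v$ has a local minimum at a point where
$\theta_t^k+\ddb v>0$. There $\theta^k_t+\ddb
v\leq\omega^k-t\Ric(\omega^k)$, so by \eqref{eq:AMGM} we have
\begin{equation}\label{eq:smooth}
	(\theta^k_t+\ddb v)^n\leq e^{F^k-\kappa_kt}\theta^n
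\end{equation}
at that point. To take the limit in this inequality we need a lower bound
for $u^k_s$. The barrier below is similar to the one used in \cite{GZ17}
to bound the flow from below.

\begin{lem}\label{lem:lower}
	There is a constant $C$ such that for each $s\in(0,b)$ we can find a
	smooth function $v_s\geq\phi$ with
	\[ u^k_s\geq v_s+ns\log s-Cs \]
	on $X$, for all sufficiently large $k$.
\end{lem}
\begin{proof}
	Let $\delta=s/b$. For a smooth $v$ with $\phi\leq v\leq1$ and
	$\theta+\ddb v>0$, define
	\[ f_k=\exp\left(\frac{(1-\delta)v-\phi^k}{s}\right). \]
	By (P3), $\int_Xf_k^2\theta^n$ converges to
	$\int_Xe^{2((1-\delta)v-\phi)/s}\theta^n$. As $v$ decreases to $\phi$
	this integral tends to $\int_Xe^{-2\phi/b}\theta^n$, which does not
	depend on $s$. Using (P2) we can therefore choose $v=v_s$ so that
	for large $k$ the norm $\Vert f_k\Vert_{L^2}$ is bounded independently
	of $s$ and $k$.

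	Let $w_k$ satisfy \eqref{eq:w} with $f=f_k$, and put
	$y=(1-\delta)v+\delta w_k/3$. For large $k$ we have $\theta^k+\ddb
	v>0$ and $\theta^k_b\geq\theta/3$. Since
	$\theta^k_s=(1-\delta)\theta^k+\delta\theta^k_b$, we get
	\[ \theta^k_s+\ddb y\geq\frac\delta3(\theta+\ddb w_k). \]
	At a minimum of $u^k_s-y$, \eqref{eq:smooth} gives
	$(\delta/3)^nC_0^{-1}f_k\leq e^{F^k-\kappa_ks}$. Taking logarithms, at
	this point
	\[ u^k_s\geq(1-\delta)v+ns\log s-Cs\geq y+ns\log s-Cs. \]
	So $u^k_s\geq y+ns\log s-Cs$ on all of $X$. The result follows, since
	$y\geq v-(1+C_0)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
	Lemma~\ref{lem:lower} with one value of $s$, and the upper bound for
	$\phi^k$, show that the $F^k$ are uniformly bounded below. Let $F$ be
	their lower relaxed limit. By Lemma~\ref{lem:usc}, $T_{ac}^n\geq
	e^F\theta^n$.

	For $s<\min\{t,b\}$ we have $u^k_t=u^k_s+(t-s)F^k$. So the $u^k_t$ are
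	uniformly bounded below, and their lower relaxed limit $\tilde u_t$
	satisfies
	\[ \tilde u_t\geq v_s+ns\log s-Cs+(t-s)F. \]
	In particular $\tilde u_t=+\infty$ where $F=+\infty$. If
	$F(x)<\infty$, then using $v_s\geq\phi$ and letting $s\to0$ we get
	$\tilde u_t(x)\geq\phi(x)+tF(x)$. The opposite inequality follows from
	Hartogs' lemma, applied to points $x_k\to x$ with $F^k(x_k)\to F(x)$
	along a subsequence. Thus $\tilde u_t=u_t$, which proves (V1).

	Now let $v$ and $x$ be as in (V2). Subtracting $|z|^4$ from $v$ in
	coordinates centered at $x$, we can assume that the minimum is strict.
	Along a subsequence $u^k_t-v$ has local minima $x_k\to x$ with
	$u^k_t(x_k)\to u_t(x)$. Then
	\[ \limsup\frac t2F^k(x_k)=\limsup\big(u^k_t-u^k_{t/2}\big)(x_k)\leq
	u_t(x)-u_{t/2}(x)=\frac t2F(x). \]
	We can therefore pass to the limit in \eqref{eq:smooth} at the points
	$x_k$, and this gives (V2).
\end{proof}

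\section{Proofs of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Lemmas \ref{lem:parabola} and \ref{lem:concave} show that (a) implies
	(c), and (c) implies (b) since $\omega_t\to T$. If (b) holds, let $F$
	be given by Theorem~\ref{thm:limit}. The same two lemmas apply to $F$
	and show that $T_{ac}^n=e^F\theta^n$ almost everywhere, so (a) holds.
\end{proof}

For Corollary~\ref{cor:local} we need to know that the function $F$ in
Definition~\ref{defn:visc} is determined at every point.

\begin{lem}\label{lem:rep}
	Suppose that on an open set $U$ we have $T\geq c\theta$ with $c>0$,
	and $F$ satisfies the conditions of Definition~\ref{defn:visc} on $U$.
	Then $F(x)=\operatorname{ess\,liminf}_{y\to x}F(y)$ for all $x\in U$.
\end{lem}
\begin{proof}
	Otherwise there are $M>F(x)$ and a coordinate ball $B\Subset U$
	centered at $x$, such that the compact set $N=\{F\leq
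	M\}\cap\overline B$ has measure zero. Let $q=A|z|^2$, with $A$ so
	large that $F+q>M$ on $\partial B$. Fix a small $t>0$ with
	$t(\rho+\ddb q)\leq c\theta/4$ on $\overline B$. By convolution of a
	local potential, there are smooth $\psi_j$ decreasing to $\phi$ near
	$\overline B$, with $\theta+\ddb\psi_j\geq c\theta/2$.

	For any $K>0$ there is a smooth $f\geq0$ on $X$ with $f\geq K$ on $N$
	and $\Vert f\Vert_{L^2}\leq1$. Let $w$ satisfy \eqref{eq:w}. Choose
	$\epsilon\in(0,c/4]$, independent of $K$, with $\epsilon
	C_0<t(M-F(x))$. The functions $v_j=\psi_j-tq+\epsilon w$ satisfy
	$\theta_t+\ddb v_j\geq\epsilon(\theta+\ddb w)$, and $u_t-v_j$
	increases to $L=t(F+q)-\epsilon w$.

	Let $x_j$ minimize $u_t-v_j$ on $\overline B$, and assume that $x_j\to
	y$. By lower semicontinuity $y$ minimizes $L$, and the minimum values
	converge to $L(y)$. Since $L(y)\leq L(x)<tM$, we have $y\in B$ and
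	$F(y)<M$. Also $\limsup\psi_j(x_j)\leq\phi(y)$, so $\limsup
	u_t(x_j)\leq u_t(y)$. The lower semicontinuity of $u_{t/2}$ then gives
	$\limsup F(x_j)\leq F(y)$, so $x_j\in N\cap B$ for large $j$. Now (V2)
	implies $\epsilon^nC_0^{-1}K\leq e^{M-\kappa t}$, which is false for
	large $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
	The weak topology is metrizable on positive currents of bounded mass,
	so (b) is closed by a diagonal argument. For the second statement,
	Lemma~\ref{lem:rep} shows that each of the local functions $F$ is the
	essential lower limit of $\log(T_{ac}^n/\theta^n)$. They therefore
	agree on overlaps, and using a finite cover we obtain (a).
\end{proof}

We turn to Theorem~\ref{thm:dist}. If $T\in L^p$ with $p>n$, then
$\phi\in W^{2,p}$, and so $\phi$ is continuous. Approximating in
$W^{2,p}$ by smooth functions shows that the pointwise powers of $T$ are
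closed, represent the powers of $[\theta]$, and satisfy $\int_X f\,\ddb
g\wedge T^{n-1}=\int_X g\,\ddb f\wedge T^{n-1}$ for $f,g\in W^{2,p}$. If
$F$ is bounded below, then $F\in L^q$ for all finite $q$, since $e^F\in
L^{p/n}$. We need a maximum principle for functions which have no
derivatives.

\begin{lem}\label{lem:weakmax}
	Suppose that $T\in L^p$ with $p>n$, and that $F=\log(T^n/\theta^n)$ is
	bounded below. Let $\lambda>0$, and let $w$ be bounded above and in
	$L^q$ for all finite $q$. If
	\begin{equation}\label{eq:weaksub}
		\int_Xw\,(f-\lambda\Delta_Tf)\,T^n\leq0
	\end{equation}
	for all smooth $f\geq0$, then $w\leq0$ almost everywhere.
\end{lem}

The proof uses Yau's theorem to solve the dual equation approximately,
and can be found in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
	Suppose first that $F$ is bounded below and \eqref{eq:dist} holds. Let
	\[ w_t=\phi_t-\phi-tF+\frac{\kappa t^2}{2},\qquad
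	m(t)=\operatorname{ess\,sup}_Xw_t. \]
	We have $\Delta_T(\phi_t-\phi)=\tr_T\omega_t-n+t\tr_T\rho$. For smooth
	$f\geq0$, \eqref{eq:dist} and \eqref{eq:AMGM} then give
	\[ \int_Xw_t\,\Delta_Tf\,T^n\geq\int_Xf(\tr_T\omega_t-n+\kappa t)\,T^n
	\geq\int_Xf\,\frac{\partial w_t}{\partial t}\,T^n. \]
	Fix $t_0>0$. The non-smooth terms in $w_t$ are affine in $t$, so for
	$t_0\leq t-\lambda<t\leq b$ we have $w_t-\lambda\partial_tw_t\leq
	w_{t-\lambda}+C\lambda^2$, with $C$ independent of $t$ and $\lambda$.
	Hence
	\[ \int_Xw_t(f-\lambda\Delta_Tf)\,T^n\leq
	\big(m(t-\lambda)+C\lambda^2\big)\int_Xf\,T^n. \]
	Applying Lemma~\ref{lem:weakmax} to $w_t$ minus a constant, we get
	$m(t)\leq m(t-\lambda)+C\lambda^2$. Iterating and letting
	$\lambda\to0$ shows that $m$ is non-increasing on $(0,b]$. Since
	$\phi$ is continuous and $F$ is bounded below, Hartogs' lemma gives
	$\limsup_{t\to0}m(t)\leq0$. So \eqref{eq:parabola} holds almost
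	everywhere, and $S(T)\geq\kappa$ by Lemma~\ref{lem:concave}.

	Conversely suppose that $S(T)\geq\kappa$. By Lemma~\ref{lem:volume},
	$F$ is bounded below and $F_t+\kappa t$ increases to $F$ almost
	everywhere. Together with $[\omega_t]\to[\theta]$ this implies
	\[ \int_X\left(\tr_T\omega_t-n-\log\frac{\omega_t^n}{T^n}\right)T^n
	\to0. \]
	The integrand is $\sum_i(\mu_i-1-\log\mu_i)$, where the $\mu_i$ are
	the eigenvalues of $\omega_t$ relative to $T$. So $\omega_t\to T$ in
	measure. The forms $\omega_t^{n-1}$ are positive and their masses
	converge to that of $T^{n-1}$, so by Scheff\'e's lemma
	$\omega_t^{n-1}\to T^{n-1}$ in $L^1$.

	For $M\geq1$ let $\chi(x)=M(1-e^{-x/M})$. This is concave and
	increasing, so
	$\Delta_t\chi(F_t)\leq\chi'(F_t)(\tr_{\omega_t}\rho-\kappa)$. For
	smooth $f\geq0$ we obtain
	\[ n\int_X\chi(F_t)\,\ddb f\wedge\omega_t^{n-1}\leq
	\int_Xf\chi'(F_t)\big(n\rho\wedge\omega_t^{n-1}-\kappa\omega_t^n\big).
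	\]
	The functions $\chi(F_t)$ and $\chi'(F_t)$ are uniformly bounded, so
	we can let $t\to0$. Letting $M\to\infty$ then gives \eqref{eq:dist} by
	dominated convergence.
\end{proof}

It remains to treat the equality case. For a K\"ahler form
$\eta=\theta_t+\ddb\psi$, the K-energy of the class $[\theta_t]$ is given
up to normalization by
\begin{equation}\label{eq:K}
	\begin{aligned}
		\mathcal{M}_t(\psi)=&\int_X\log\frac{\eta^n}{\theta^n}\,\eta^n
		+\frac{\bar S_t}{n+1}\sum_{j=0}^n\int_X\psi\,\eta^j\wedge
		\theta_t^{n-j}\\
		&-\sum_{j=0}^{n-1}\int_X\psi\,\rho\wedge\eta^j\wedge
		\theta_t^{n-1-j},
	\end{aligned}
\end{equation}
where $\bar S_t$ is the average scalar curvature of this class.
Berman-Berndtsson~\cite{BB17} showed that $\mathcal{M}_t$ is convex along
the weak geodesic from $\psi$ to another K\"ahler potential $\psi'$, with
initial slope at least the formal first variation. The speed of the
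geodesic is pointwise at most $\sup|\psi'-\psi|$, so
\begin{equation}\label{eq:BB}
	\mathcal{M}_t(\psi)\leq\mathcal{M}_t(\psi')+\sup_X|\psi'-\psi|
	\int_X|S(\eta)-\bar S_t|\,\eta^n.
\end{equation}
Formula \eqref{eq:K} extends $\mathcal{M}_0$ to the space $\mathcal{E}^1$
of finite energy potentials, which contains the bounded $\theta$-psh
functions, without changing the infimum (Berman-Darvas-Lu~\cite{BDL17}).
By Chen-Cheng~\cite{CC21b}, any minimizer on $\mathcal{E}^1$ is smooth
and defines a K\"ahler metric of constant scalar curvature.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
	We have $\kappa\leq\bar S_t\to\bar S$, which proves the inequality.
	Suppose that $\kappa=\bar S$. Then
	\[ m_t:=\int_X(S(\omega_t)-\kappa)\,\omega_t^n\to0, \]
	and the integrand is non-negative. Let $F=F_0$ be as in
	Lemma~\ref{lem:volume}. We work along a sequence $t\to0$ for which
	$\phi_t\to\phi$ almost everywhere.

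	We first show that $F$ is bounded, using an auxiliary Monge-Amp\`ere
	equation as in Chen-Cheng~\cite{CC21a}. Let $\gamma$ be as in (P4).
	Choose $A>0$ with $\rho+A\theta_t\geq\theta$ for $t\in[0,b]$, and $K$
	with
	\[ \gamma n(K/3)^{1/n}\geq An+|\kappa|+1. \]
	Let $\chi:\mathbf{R}\to[0,1]$ be smooth, equal to $0$ on
	$(-\infty,-1]$ and to $1$ on $[0,\infty)$. For a large constant $J$ we
	have $K\int_X\chi(F-A\phi-J)e^F\theta^n<V$. By (P5) there are K\"ahler
	forms $\eta_t=\theta+\ddb v_t$ with $\sup v_t=0$ and
	\[ \eta_t^n=a_t\big(1+K\chi(F_t-A\phi_t-J)\big)\omega_t^n. \]
	By Lemma~\ref{lem:volume} the normalizing constants $a_t$ lie in
	$[1/3,2]$ for small $t$. The function $G=F_t-A\phi_t+\gamma v_t$
	satisfies
	\[ \Delta_tG\geq\gamma\tr_{\omega_t}\eta_t-An-S(\omega_t). \]
	On the set $\{G>J\}$ we have $F_t-A\phi_t>J$, so $\eta_t^n\geq
	(K/3)\omega_t^n$, and by \eqref{eq:AMGM} it follows that
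	$\Delta_tG\geq1-(S(\omega_t)-\kappa)$ there. Approximating the
	indicator function of $(J,\infty)$ by increasing functions and
	integrating by parts gives $\int_{\{G>J\}}\Delta_tG\,\omega_t^n\leq0$.
	Therefore
	\[ \int_{\{G>J\}}\omega_t^n\leq m_t\to0. \]
	We can assume that $v_t$ converges almost everywhere to a
	$\theta$-psh function $v$. Since the $F_t$ are uniformly bounded
	below, we conclude that
	\begin{equation}\label{eq:Fv}
		F\leq J+A\phi-\gamma v\leq J-\gamma v
	\end{equation}
	almost everywhere. So $e^F\in L^2$ by (P4). As $\eta_t^n\leq
	Ce^F\theta^n$, (P5) shows that the $v_t$ are uniformly bounded. Then
	$v$ is bounded, and by \eqref{eq:Fv} so is $F$.

	It follows that $|F_t|\leq C$ for $t\in(0,b]$, so $\phi_t\to\phi$
	uniformly. By dominated convergence, and the continuity of
	Monge-Amp\`ere products under uniform limits, we have
	$\mathcal{M}_t(\phi_t)\to\mathcal{M}_0(\phi)$. If $\theta+\ddb\psi$ is
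	K\"ahler, then so is $\theta_t+\ddb\psi$ for small $t$, and
	\eqref{eq:BB} gives
	\[ \mathcal{M}_t(\phi_t)\leq\mathcal{M}_t(\psi)+2m_t\sup_X|\psi-\phi_t|.
	\]
	In the limit $\mathcal{M}_0(\phi)\leq\mathcal{M}_0(\psi)$. So $\phi$
	minimizes the K-energy on $\mathcal{E}^1$, and $T$ is a smooth metric
	of constant scalar curvature.
\end{proof}

\section{Appendix - Proof of Lemma~\ref{lem:weakmax}}
We would like to use a solution of $f-\lambda\Delta_Tf=g$ as a test
function, for a given $g\geq0$. The coefficients are too rough for linear
theory to produce a solution in $W^{2,p}$. However, this equation is the
linearization of a Monge-Amp\`ere equation which we can solve, and the
error in the linearization has a sign and a small integral.

\begin{proof}
	By approximation, \eqref{eq:weaksub} holds for all non-negative $f\in
	W^{2,p}$. Fix a smooth $g\geq0$ and $\epsilon\in(0,1)$. The function
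	$h=e^{F-\phi/\lambda}$ is in $L^{p/n}$ and has a positive lower bound.
	Choose smooth $h_j$ with a common positive lower bound, converging to
	$h$ in $L^{p/n}$. Then $\log h_j\to\log h$ in $L^q$ for all finite
	$q$.

	By the theorem of Aubin and Yau~\cite{Yau78} there are smooth K\"ahler
	potentials $\xi_j,\psi_j$ with
	\[ (\theta+\ddb\xi_j)^n=e^{\xi_j/\lambda}h_j\theta^n,\qquad
	(\theta+\ddb\psi_j)^n=e^{(\psi_j-\epsilon g)/\lambda}h_j\theta^n, \]
	and the maximum principle gives $\xi_j\leq\psi_j\leq\xi_j+\epsilon\sup
	g$. The function $\phi$ solves the first equation with $h$ in place of
	$h_j$. This holds in the pluripotential sense too, since its local
	convolutions converge uniformly and in $W^{2,p}$. The bounded solution
	of this equation depends continuously in $L^\infty$ on the non-zero
	density in $L^{p/n}$ (see Guedj-Lu-Zeriahi~\cite{GLZ18}), so
	$d_j=\sup|\xi_j-\phi|\to0$. Define
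	\[ f_j=\frac{\psi_j-\phi+d_j}{\epsilon}\in W^{2,p}. \]
	Then $0\leq f_j\leq\sup g+1$ for large $j$.

	Let $\eta_j=\theta+\ddb\psi_j$, and write
	\[ \ell_j:=\log\frac{\eta_j^n}{T^n}=\frac\epsilon\lambda(f_j-g)+r_j,
	\qquad r_j=\log\frac{h_j}{h}-\frac{d_j}{\lambda}. \]
	Here $r_j\to0$ in every $L^q$ with $q$ finite, and $e^{r_j}T^n\to T^n$
	in $L^1$. By \eqref{eq:AMGM} the function $Q_j=\tr_T\eta_j-n-\ell_j$
	is non-negative. Since $\eta_j$ and $T$ are cohomologous,
	\[ \int_XQ_j\,T^n=-\int_X\ell_j\,T^n=
	\int_X\big(e^{\ell_j}-1-\ell_j\big)T^n, \]
	and therefore $\limsup_j\int_XQ_jT^n\leq C\epsilon^2$, with $C$
	independent of $\epsilon$.

	We have $\epsilon\Delta_Tf_j=\tr_T\eta_j-n$, which can be rewritten as
	\[ g=f_j-\lambda\Delta_Tf_j+\frac\lambda\epsilon(r_j+Q_j). \]
	Multiplying by $w$ and using \eqref{eq:weaksub}, we get
	\[ \int_Xwg\,T^n\leq\frac\lambda\epsilon\left(\int_Xwr_j\,T^n+
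	\max\{0,\operatorname{ess\,sup}w\}\int_XQ_j\,T^n\right). \]
	The first integral on the right tends to zero by H\"older's
	inequality, because $p/n>1$. Letting $j\to\infty$ and then
	$\epsilon\to0$, we find that $\int_Xwg\,T^n\leq0$. Since $g\geq0$ was
	arbitrary, $w\leq0$ almost everywhere.
\end{proof}

\end{document}
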